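\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}
\title[Short proofs of affine rigidity and abundance]{Short proofs of affine rigidity and abundance for domains with finite-dimensional Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heier-Mudaliar-Zuo proved that biholomorphisms are affine between domains whose Bergman space consists of the polynomials of degree at most $q$, $q\geq1$. They also proved that, for $n\geq3$, every proper sandwich of Hayashida-Kamimoto domains of curvature $2$ in $\C^n$ contains uncountably many inequivalent smooth domains with the same curvature and no nontrivial automorphism. We give short, self-contained proofs of both theorems. The first follows from an inequality for the degree of the Jacobian. The second follows from the first by deleting $n+1$ balls from a star-shaped domain, and it holds for $n=2$ as well.
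\end{abstract}

\maketitle

\section{Introduction}

The Hilbert space $A^2(D)$ of square-integrable holomorphic functions on a bounded domain $D\subset\C^n$ contains every polynomial, and it determines a biholomorphically invariant K\"ahler metric on $D$, the Bergman metric. On an unbounded domain this space can be much smaller. Wiegerinck \cite{W} found domains in $\C^2$ for which it is nonzero and finite-dimensional, and Huang-Li \cite{HL} adapted his construction to obtain a Bergman metric of constant holomorphic sectional curvature $2$. Hayashida-Kamimoto \cite{HK} gave such examples in all dimensions $n\geq2$, and Bhat-Ganguly-Nandi-Xiao \cite{BGNX} produced uncountably many inequivalent examples of curvature $2/m$ for each positive integer $m$.

All of these are Reinhardt domains. For Reinhardt domains that contain the origin and have Bergman space $\Span\{1,z_1,\ldots,z_n\}$, Yamamori showed that biholomorphisms are linear (see \cite[Section 4]{HK} and \cite[Theorem 5.1]{HKN}). Hayashida-Kamimoto-Ninh \cite{HKN} applied this to the equivalence problem for horn-shaped domains. Heier-Mudaliar-Zuo \cite{HMZ} treated domains without any symmetry. The purpose of this note is to simplify the proofs of their two main theorems, which are Theorems \ref{affine} and \ref{abundance} below.

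Throughout, $n\geq2$, and $\mathcal P_{\leq q}$ is the space of holomorphic polynomials on $\C^n$ of degree at most $q$. The following statement contains \cite[Theorem 1.1]{HMZ}, where both Bergman spaces are assumed to equal $\mathcal P_{\leq q}$.

\begin{theorem}[Affine rigidity]\label{affine}
Suppose that $q\geq1$ is an integer and that the domains $\Omega_1,\Omega_2\subset\C^n$ satisfy $A^2(\Omega_1)\subset\mathcal P_{\leq q}$ and $\mathcal P_{\leq q}\subset A^2(\Omega_2)$. Then any biholomorphism $F:\Omega_1\to\Omega_2$ is the restriction of a complex affine automorphism of $\C^n$.
\end{theorem}

The proof in \cite{HMZ} identifies the Zariski closures of the images of the Bergman maps with Veronese varieties and deduces that $F$ is linear fractional. It then removes the denominator by observing that $\det F'$ is a polynomial. We start from this last observation and compare degrees, which makes the projective geometry unnecessary.

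The remaining results concern the domains
\[
D_{a,t}=\Bigl\{z\in\C^n:\max_{1\leq k<n}|v_k(z)|<t\Bigr\},
\qquad
v_k(z)=(1+|z_n|^2)^a\bigl(|z_k|^2-|z_n|^2\bigr),
\]
where $a,t>0$. Following \cite{HMZ}, we call a domain $D$ \emph{$a$-sandwichable} if $D_{a,t_1}\subset D\subset D_{a,t_2}$ for some $0<t_1\leq t_2$. The next result is due to \cite{HK} for $D=D_{a,1}$ and to \cite[Theorem 1.2]{HMZ} in general. We include a proof along the same lines so that nothing has to be imported from those papers.

\begin{theorem}[Sandwich Principle]\label{sandwich}
Every $a$-sandwichable domain $D$ has Bergman space
\[
A^2(D)=\Span\{z^\alpha:\alpha\in\mathbb N_0^n,\ |\alpha|<(n-1)a-1\}.
\]
For $\frac2{n-1}<a\leq\frac3{n-1}$, the Bergman map identifies $D$ biholomorphically and isometrically with an open subset of $(\mathbb P^n,\omega_{\mathrm{FS}})$, so that the holomorphic sectional curvature of the Bergman metric is identically $2$.
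\end{theorem}

The classification in \cite[Theorem 1.3]{HMZ} is not needed for our proofs of the two main theorems. We record it because it also has a short proof.

\begin{theorem}[Rigidity of sandwichable domains]\label{classification}
Suppose that $n\geq3$ and that $F:\Omega_1\to\Omega_2$ is a biholomorphism, where $\Omega_j$ is $a_j$-sandwichable and $a_j>\frac2{n-1}$. Then $a_1=a_2$ and
\[
F(z)=(\lambda_1z_{\sigma(1)},\ldots,\lambda_nz_{\sigma(n)})
\]
for a permutation $\sigma$ and complex numbers $\lambda_k$ of a common modulus $\rho>0$. If $\Omega_1=\Omega_2$, then $\rho=1$.
\end{theorem}

The second main theorem is \cite[Theorem 1.4]{HMZ}, which is proved there for $n\geq3$.

\begin{theorem}[Abundance of domains]\label{abundance}
Suppose that $n\geq2$, $\frac2{n-1}<a\leq\frac3{n-1}$, and $0<t_1<t_2$. Then there is an uncountable family of smooth domains between $D_{a,t_1}$ and $D_{a,t_2}$, no two of which are biholomorphic. Each of them is non-Reinhardt, has no automorphism other than the identity, and has a Bergman metric of constant holomorphic sectional curvature $2$.
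\end{theorem}

The examples in \cite{HMZ} come from angular perturbations of a cutoff function and Sard's theorem. They are distinguished by means of Theorem \ref{classification}, a study of their sections by the coordinate axes, and a computation of their automorphism groups. We instead delete $n+1$ balls of different sizes from one fixed domain. An affine equivalence has to match the balls by size, so it fixes their centers and is the identity. Destroying symmetry by cutting small holes is a folklore device for bounded domains, among which those without nontrivial automorphisms are known to be dense (see the introduction of \cite{FMP}). Here Theorem \ref{affine} is all that is required to make it work.

Section \ref{sec:def} fixes terminology, and Section \ref{sec:sandwich} contains the proof of Theorem \ref{sandwich}. Theorems \ref{affine} and \ref{classification} are proved in Section \ref{sec:rigidity}, and Theorem \ref{abundance} in Section \ref{sec:holes}.

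\section{Definitions}\label{sec:def}

We use the conventions of \cite{HMZ} and write $\mathbb T^n=\{\zeta\in\C^n:|\zeta_1|=\cdots=|\zeta_n|=1\}$.

\begin{definition}
A \emph{domain} is a nonempty connected open set $D\subset\C^n$. It is \emph{smooth} if $D=\{\gamma<0\}$ for a real function $\gamma\in C^\infty(\C^n)$ with $d\gamma\neq0$ on $\{\gamma=0\}$; in that case $\partial D=\{\gamma=0\}$. It is \emph{Reinhardt} if it is invariant under coordinatewise multiplication by $\mathbb T^n$.
\end{definition}

\begin{definition}
Suppose that $A^2(D)$ has a finite orthonormal basis $\varphi_0,\ldots,\varphi_N$ without common zeros. The \emph{Bergman map} is $\beta_D=[\varphi_0:\cdots:\varphi_N]:D\to\mathbb P^N$. When the form
\[
\omega_D=\sqrt{-1}\,\partial\overline\partial\log\sum_{j=0}^N|\varphi_j|^2=\beta_D^*\omega_{\mathrm{FS}}
\]
is positive definite, it defines the \emph{Bergman metric}. Here $\omega_{\mathrm{FS}}=\sqrt{-1}\,\partial\overline\partial\log\sum_j|Z_j|^2$ is the Fubini-Study form, whose holomorphic sectional curvature is $2$.
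\end{definition}

The formula for $v_k$ shows that
\begin{equation}\label{radial}
|v_k(rz)|\geq r^2|v_k(z)|\qquad(z\in\C^n,\ r\geq1).
\end{equation}
Hence $D_{a,t}$ is star-shaped about the origin. In particular, it is a Reinhardt domain containing the origin. We will use the classical fact that on every such Reinhardt domain a holomorphic function is the locally uniform sum of its Taylor series at $0$ \cite[Theorem 2.4.5]{H}.

\section{Bergman spaces in a sandwich, Proof of Theorem \ref{sandwich}}\label{sec:sandwich}

The following is the estimate behind \cite[Theorem 2.1]{HK}, with $t$ arbitrary and real exponents allowed.

\begin{lemma}\label{moments}
If $D$ is $a$-sandwichable and $\alpha\in[0,\infty)^n$, then
\[
\int_D|z_1|^{2\alpha_1}\cdots|z_n|^{2\alpha_n}\,dV<\infty
\quad\Longleftrightarrow\quad
|\alpha|:=\alpha_1+\cdots+\alpha_n<(n-1)a-1.
\]
\end{lemma}

\begin{proof}
The condition on the right does not involve $t$, so by monotonicity it suffices to treat $D=D_{a,t}$. The part of $D_{a,t}$ where $|z_n|^2\leq2t$ is bounded and can be ignored. On the rest put $s_j=|z_j|^2$. Integrating out the angles replaces $dV$ by $\pi^n\,ds_1\cdots ds_n$. For fixed $s_n>2t$, each $s_k$ with $k<n$ runs over an interval of length $2t(1+s_n)^{-a}$ contained in $(s_n/2,2s_n)$. The integral therefore lies between two positive multiples of $\int_{2t}^\infty s^{|\alpha|-(n-1)a}\,ds$.
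\end{proof}

\begin{proof}[Proof of Theorem \ref{sandwich}]
The listed monomials belong to $A^2(D)$ by Lemma \ref{moments}. Conversely, let $f\in A^2(D)$, and expand $f=\sum c_\alpha z^\alpha$ on $D_{a,t_1}\subset D$. Parseval's identity on the $\mathbb T^n$-orbits gives
\[
\sum_\alpha|c_\alpha|^2\int_{D_{a,t_1}}|z^\alpha|^2\,dV=\int_{D_{a,t_1}}|f|^2\,dV<\infty.
\]
By Lemma \ref{moments}, $c_\alpha=0$ whenever $|\alpha|\geq(n-1)a-1$. Thus $f$ agrees with a polynomial of the required kind on $D_{a,t_1}$, and hence on the connected set $D$.

If $\frac2{n-1}<a\leq\frac3{n-1}$, then $A^2(D)=\mathcal P_{\leq1}$, and an orthonormal basis is obtained from $1,z_1,\ldots,z_n$ by an invertible matrix. So $\beta_D$ is the chart $z\mapsto[1:z_1:\cdots:z_n]$ followed by a projective linear automorphism. It is therefore biholomorphic onto an open subset of $\mathbb P^n$, and it is isometric because $\omega_D=\beta_D^*\omega_{\mathrm{FS}}$.
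\end{proof}

\section{Rigidity by a degree count, Proof of Theorems \ref{affine} and \ref{classification}}\label{sec:rigidity}

Define the degree of a rational function on $\C^n$ by $\deg(P/Q)=\deg P-\deg Q$, with $\deg0=-\infty$. Then
\begin{equation}\label{degree}
\begin{gathered}
\deg(fg)=\deg f+\deg g,\qquad \deg(f+g)\leq\max(\deg f,\deg g),\\
\deg(\partial f/\partial z_k)\leq\deg f-1.
\end{gathered}
\end{equation}
These follow from the same rules for polynomials, using a common denominator for the second and the quotient rule for the third.

\begin{proof}[Proof of Theorem \ref{affine}]
Write $F=(F_1,\ldots,F_n)$ and $J=\det F'$. By change of variables, $J\cdot(f\circ F)\in A^2(\Omega_1)$ for all $f\in A^2(\Omega_2)$. The choices $f(w)=1,\ w_j,\ w_j^q$ give
\[
J,\quad JF_j,\quad JF_j^q\ \in\ \mathcal P_{\leq q}\qquad(j=1,\ldots,n).
\]
Thus $J$ is a nonzero polynomial, say of degree $d\geq0$, each $F_j=(JF_j)/J$ is rational, and $d+q\deg F_j\leq q$. That is,
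\[
\deg F_j\leq1-d/q.
\]
By \eqref{degree}, all entries of $F'$ have degree at most $-d/q$, and so
\[
d=\deg\det F'\leq-nd/q.
\]
This forces $d=0$. Hence $J$ is a nonzero constant, and each $F_j=(JF_j)/J$ is a polynomial of degree at most $1$.
\end{proof}

The rest of this section is not used in Section \ref{sec:holes}. In the next proof, the comparison of Fourier coefficients and the argument for $\rho=1$ are taken from \cite{HMZ}, and the recovery of $a$ from the decay of volume parallels \cite[Section 5]{HKN}. The horizon cones and the linear preserver lemma of \cite{HMZ} are replaced by computing one critical set in two ways.

\begin{proof}[Proof of Theorem \ref{classification}]
Passing to $F^{-1}$ if necessary, assume $a_1\leq a_2$. Theorem \ref{sandwich} gives $A^2(\Omega_1)=\mathcal P_{\leq q}\subset A^2(\Omega_2)$ for some $q\geq1$, so $F$ is affine by Theorem \ref{affine}. For $k\neq l$, write
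\[
h(z):=|F_k(z)|^2-|F_l(z)|^2=h(0)+\operatorname{Re}\sum_jb_jz_j+\sum_{i,j}c_{ij}z_i\overline{z_j}.
\]
Since $|w_k|^2-|w_l|^2$ is bounded on $\Omega_2$, the function $h$ is bounded on $\Omega_1$. For $\zeta\in\mathbb T^n$ the line $\mathbb R\zeta$ lies in $\Omega_1$, so the polynomial $r\mapsto h(r\zeta)$ is constant. Thus the linear and quadratic parts of $h$ both vanish on $\mathbb T^n$. Comparing Fourier coefficients, we get
\[
h(z)=h(0)+\sum_jc_{jj}|z_j|^2,\qquad\sum_jc_{jj}=0.
\]

The critical set of $h$ in $\C^n$ is therefore a coordinate subspace. Since $F$ is a diffeomorphism of $\C^n$, this critical set also equals $\{F_k=F_l=0\}$. It follows that $F_k(0)=F_l(0)=0$ and that $\Span\{F_k,F_l\}$ is spanned by some of the functions $z_j$. For distinct $k,l,m$, the same is then true of
\[
\Span\{F_k,F_l\}\cap\Span\{F_k,F_m\}=\C F_k.
\]
As $n\geq3$, we obtain $F_k=\lambda_kz_{\sigma(k)}$ for every $k$, and $\sigma$ is a permutation because $F$ is invertible. The relation $\sum_jc_{jj}=0$ now says that $|\lambda_k|=|\lambda_l|=:\rho$.

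Finally, for every real $p\geq0$,
\[
\int_{\Omega_2}|w_n|^{2p}\,dV=\rho^{2n+2p}\int_{\Omega_1}|z_{\sigma(n)}|^{2p}\,dV.
\]
The two integrals are finite for the same values of $p$, so $a_1=a_2$ by Lemma \ref{moments}. For $p=0$ they are finite and positive, which gives $\rho=1$ when $\Omega_1=\Omega_2$.
\end{proof}

\section{Domains with spherical holes, Proof of Theorem \ref{abundance}}\label{sec:holes}

Let $n,a,t_1,t_2$ be as in Theorem \ref{abundance}. Fix $t\in(t_1,t_2)$ and an even integer $m\geq2$ so large that $(n-1)t^m\leq t_2^m$. Put
\[
g=v_1^m+\cdots+v_{n-1}^m,\qquad G=\{g<t_2^m\}.
\]
Then $g\in C^\infty(\C^n)$ and $D_{a,t}\subset G\subset D_{a,t_2}$.

The open set $W=\{t_1<\max_k|v_k|<t\}$ lies in $G\setminus D_{a,t_1}$. It is nonempty, since it contains $(x,0,\ldots,0)$ whenever $t_1<|x|^2<t$. Choose $p_0\in W$ and $\delta>0$ so that the points $p_j=p_0+\delta\mathbf e_j$, $j=1,\ldots,n$, also lie in $W$, where $\mathbf e_1,\ldots,\mathbf e_n$ is the standard basis of $\C^n$. Then choose $\varepsilon>0$ so that the closed balls $\overline B(p_j,\varepsilon)$, $j=0,\ldots,n$, are pairwise disjoint and contained in $W$. For $\mathbf r$ in the uncountable set
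\[
\mathcal R=\{(r_0,\ldots,r_n):0<r_0<r_1<\cdots<r_n<\varepsilon\},
\]
define
\[
\Omega_{\mathbf r}=G\setminus\bigcup_{j=0}^n\overline B(p_j,r_j).
\]
By construction, $D_{a,t_1}\subset\Omega_{\mathbf r}\subset D_{a,t_2}$.

\begin{lemma}\label{holes}
The set $\Omega_{\mathbf r}$ is a smooth domain, and the bounded connected components of $\C^n\setminus\Omega_{\mathbf r}$ are exactly the balls $\overline B(p_j,r_j)$.
\end{lemma}

\begin{proof}
By \eqref{radial}, we have $g(rz)\geq r^{2m}g(z)$ for $r\geq1$. Hence $G$ is star-shaped about $0$, and for each $z\notin G$ the ray $\{rz:r\geq1\}$ misses $G$. Moreover, $\frac{d}{dr}g(rz)\big|_{r=1}\geq2m\,g(z)$, so $dg\neq0$ on $\{g=t_2^m\}$.

Two points of $\Omega_{\mathbf r}$ can be joined by a path in $G$, and this path can be diverted around each deleted ball along a slightly larger concentric sphere. Thus $\Omega_{\mathbf r}$ is connected. It equals $\{\gamma<0\}$ for
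\[
\gamma(z)=\bigl(g(z)-t_2^m\bigr)\prod_{j=0}^n\bigl(\|z-p_j\|^2-r_j^2\bigr).
\]
At a zero of $\gamma$ exactly one factor vanishes, and that factor has nonzero differential there. So $\Omega_{\mathbf r}$ is smooth.

The complement of $\Omega_{\mathbf r}$ is the disjoint union of finitely many closed sets, namely the $n+1$ balls and $\C^n\setminus G$. Hence each ball is a component, and every other component contains a ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abundance}]
Each $\Omega_{\mathbf r}$ is a smooth domain in the prescribed sandwich, and its Bergman metric has constant holomorphic sectional curvature $2$ by Theorem \ref{sandwich}.

Let $\mathbf r,\mathbf r'\in\mathcal R$, and let $F:\Omega_{\mathbf r}\to\Omega_{\mathbf r'}$ be a biholomorphism. Both Bergman spaces equal $\mathcal P_{\leq1}$, so by Theorem \ref{affine} the map $F$ extends to a complex affine automorphism of $\C^n$. It therefore induces a bijection between the bounded components of the two complements, which by Lemma \ref{holes} are the deleted balls. Since $F$ multiplies all volumes by the same positive constant, it preserves their ordering by size:
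\[
F\bigl(\overline B(p_j,r_j)\bigr)=\overline B(p_j,r_j')\qquad(j=0,\ldots,n).
\]
Affine automorphisms take centroids to centroids, so $F(p_j)=p_j$ for all $j$. Thus $F$ fixes $p_0$, and its linear part fixes $\mathbf e_1,\ldots,\mathbf e_n$. We conclude that $F=\operatorname{id}$ and $\mathbf r=\mathbf r'$.

This shows both that the domains $\Omega_{\mathbf r}$, $\mathbf r\in\mathcal R$, are pairwise inequivalent and that their automorphism groups are trivial. None of them is Reinhardt, since a Reinhardt domain has the nontrivial automorphism $z\mapsto-z$.
\end{proof}

\begin{remark}
The upper bound on $a$ matters only for the curvature. For any $a>\frac2{n-1}$, the domains $\Omega_{\mathbf r}$ have a common Bergman space $\mathcal P_{\leq q}$ with $q\geq1$, and the other conclusions hold with the same proof. These domains have disconnected boundary and form a different family from the angular perturbations of \cite{HMZ}. The description of the automorphism groups of those perturbations in \cite[Section 6]{HMZ} is a separate result, which we neither use nor reprove.
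\end{remark}

\end{document}
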